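# Deterministic identity testing for sums of products of trinomials of exponential degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lacunary polynomial is given as a list of terms with exponents in binary, so its degree can be exponential in its size. Sums of products of lacunary polynomials form the depth-4 model with high-powered inputs of Koiran (ICS 2011). Grenet, Koiran, Portier and Strozecki (FSTTCS 2011) and Koiran, Portier and Tavenas (J. Symbolic Comput. 2015) gave deterministic identity tests for it. These run in polynomial time when both the top fanin and the number of distinct factors are constant.

We remove the bound on the number of factors for circuits of bottom sum fanin three. For every constant $k$, we give a deterministic polynomial-time whitebox test for sums of $k$ products of arbitrarily many lacunary trinomials over $\mathbb Z$, in any number of variables. Dense univariate polynomials in a monomial, and constantly many arbitrary lacunary factors, are also allowed. The main ingredient is a method to approximate the mean square of a normalized Wronskian over exponentially many roots of unity, by summing polynomials over lattice points in fixed dimension.

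## 1 Introduction: PIT at exponential degree

Polynomial Identity Testing (PIT) asks whether a given algebraic circuit computes the zero polynomial. A circuit of size $s$ can have degree $2^s$. This is no obstacle for a randomized algorithm, which evaluates the circuit at a random point modulo a random prime [Sch80]. A deterministic polynomial-time test would imply circuit lower bounds [KI04], so much effort has gone into restricted models. Most of the resulting tests take time at least polynomial in the *degree*.

Koiran [Koi11] singled out a depth-4 model of exponential degree:
$$\sum_{i=1}^{k}\prod_{j} f_{ij},$$
where each $f_{ij}$ is *lacunary*, that is, a list of terms with coefficients and exponents in binary. He showed that constructing polynomial-size hitting sets for this model would give a superpolynomial lower bound on constant-free circuits for the permanent. We work in the *whitebox* setting, where the $f_{ij}$ are the input, and we count bit operations.

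*Many factors.* Even for constant $k$, the known polynomial-time tests [GKPS11, KPT15] require the number of distinct $f_{ij}$ to be constant. To our knowledge, no polynomial-time test was known for a sum of three long products of binomials. We settle the problem for binomials and trinomials, that is, for $\Sigma^{[k]}\Pi\Sigma^{[3]}\Pi$ circuits with high-powered inputs.

> *For every constant $k$, whitebox PIT for sums of $k$ products of lacunary trinomials is in deterministic polynomial time.*

### 1.1 Main results

We allow negative exponents. Call a nonzero Laurent polynomial in $\mathbf x=(x_1,\dots,x_n)$ **basic** if it is given in one of two forms.

- **(B1)** $q(\mathbf x^{a})$, where $q\in\mathbb Z[y]$ is given by its full coefficient list and $a\in\mathbb Z^n\setminus\{0\}$.
- **(B2)** $c_0+c_1\mathbf x^{a}+c_2\mathbf x^{b}$, where the $c_i$ are nonzero integers with $|c_0|\ge|c_1|,|c_2|$, and $a,b\in\mathbb Z^n\setminus\{0\}$ are distinct.

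The vectors $a,b$ are in binary. Constants and monomials are basic. Every nonzero polynomial with at most three terms is a monomial times a basic polynomial.

Our input, of bit length $s$, is
$$f=T_1+\dots+T_k,\qquad T_i=\prod_{j=1}^m g_j^{\alpha_{ij}},\tag{1}$$
with nonzero $g_j\in\mathbb Z[\mathbf x^{\pm1}]$ and powers $\alpha_{ij}\in\mathbb Z$ in binary. Let $\mathrm{lc}(g)$ be the coefficient of the lexicographically smallest monomial of $g$, and put
$$\ell=\sum_{i,j}|\alpha_{ij}|\,\lceil\log_2|\mathrm{lc}(g_j)|\rceil .$$

**Theorem 1.1 (Whitebox $\Sigma^{[k]}\Pi\Sigma^{[3]}\Pi$ PIT).** *Fix $k$ and $m_0$. Suppose that all but $m_0$ of the $g_j$ in (1) are basic or have at most three terms. The remaining $g_j$ are arbitrary lacunary polynomials. Then one can decide deterministically*

*(a) whether $T_1,\dots,T_k$ are linearly independent, in time $\mathrm{poly}(s)$;*

*(b) whether $f=0$, in time $\mathrm{poly}(s+\ell)$.*

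*Remarks.*

1. For plain products $\sum_i\prod_j f_{ij}$, and whenever the powers are in unary, $\ell\le\mathrm{poly}(s)$. Binary powers of factors with $\mathrm{lc}=\pm1$ add nothing to $\ell$. In these cases the test runs in polynomial time.
2. The parameter $\ell$ concerns only constants. Removing it would require a deterministic zero test for sums of products of integer powers. The same obstacle appears in [GKPS11].
3. For unbounded $k$, the model contains sums of powers of arbitrary sparse polynomials, by the duality trick [Sax08]. No polynomial-time test is known for those.
4. We do not handle unboundedly many general factors with four or more terms.

The proof reduces to a model with unbounded top fanin. A **short sum of order $r$** over basic polynomials $g_1,\dots,g_m$ in one variable $x$ is an expression
$$F=\sum_{\mu=1}^{M}\frac{w_\mu\,x^{v_\mu}}{\prod_{j\in B_\mu}g_j},\tag{2}$$
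where $w_\mu,v_\mu\in\mathbb Z$ are in binary and each $B_\mu$ is a multiset of at most $r$ indices.

**Theorem 1.2 (Short sums).** *Fix $r$. Given a short sum $F$ of order $r$ and bit length $s$, one can decide deterministically in time $\mathrm{poly}(s)$ whether $F=0$. If $F\ne0$, the algorithm also outputs a rational number $t$ such that, at $z=\exp(2\pi\mathrm i t)$, all of $|F(z)|,|g_1(z)|,\dots,|g_m(z)|$ are at least $2^{-\mathrm{poly}(s)}$.*

*Remark.* When every $g_j$ has the form $1-x^a$, short sums are the short rational generating functions of Barvinok and Woods [BW03]. Their Hadamard product algorithm is the known tool for that case. Theorem 1.2 allows arbitrary integer coefficients, and trinomials.

### 1.2 Prior works on related models

For circuits of polynomial degree, Kayal and Saxena [KS07] solved depth 3 with bounded top fanin. Dutta, Dwivedi and Saxena [DDS21] solved bounded top fanin when each factor is a sum of univariates, and Shpilka and Tal [ST26] treated sums of high powers of sparse polynomials. Limaye, Srinivasan and Tavenas [LST21] gave a subexponential-time test for all constant-depth circuits. None of these results applies to factors of exponential degree.

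For lacunary factors, Grenet, Koiran, Portier and Strozecki [GKPS11] tested expressions (1) with $k$ and $m$ fixed. Koiran, Portier and Tavenas [KPT15] used Wronskians to reduce the dependence on the number $t$ of terms per factor to $t^{O(mk^2)}$. Chattopadhyay et al. [CGKPS13] allowed unbounded $k$ and $m$ for high powers of *dense* univariate polynomials. Recently, Bläser, Dutta, Dutta and Jindal [BDDJ26] gave a deterministic shift equivalence test for lacunary polynomials.

| Factors | Top fanin | Distinct factors | Degree of a factor | Ref. |
|---|---|---|---|---|
| linear forms | constant | unbounded | 1 | [KS07] |
| sums of univariates | constant | unbounded | polynomial | [DDS21] |
| dense univariates | unbounded | unbounded | polynomial | [CGKPS13] |
| lacunary | constant | constant | exponential | [GKPS11, KPT15] |
| trinomials and $q(\mathbf x^a)$ | constant | unbounded | exponential | This work |

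*Table 1: Polynomial-time whitebox tests for sums of products.*

**Limitations of known techniques.** The tests of [GKPS11, KPT15] clear all denominators and expand, which produces exponentially many terms in $m$. Power series expansion, as in [DDS21], needs precision as large as the degree. A single coefficient of $\prod_j(1+x^{a_j})$ already counts the solutions of a subset sum instance. Working modulo one factor at a time, as in [KS07], leaves no variable to recurse on when the input is univariate. Even detecting a common factor of two lacunary polynomials is NP-hard [Pla84].

### 1.3 Techniques and motivation

#### 1.3.1 From long products to short sums

The logarithmic derivative turns a product gate of unbounded fanin into a sum; this use of it is taken from [DDS21]. Hence the Wronskian of the $T_i$, divided by their product, is a short sum of order at most $k^2$. As in [KPT15], we use Wronskians to find a basis of the $T_i$ and the linear relations among them. We never expand the common denominator.

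#### 1.3.2 A witness on the unit circle

A nonzero short sum has a numerator with integer coefficients. By Parseval's identity, its mean square on the unit circle is at least $2^{-\mathrm{poly}(s)}$. Numerical evaluation at a *random* point is a known way to test identities [CK00, BPSW21]. We find a point deterministically, by approximating the mean square on arcs and bisecting.

Each term of $|F|^2$ depends on only $O(r)$ monomials. We cut the torus of these monomials into polynomially many polytopes, on each of which the term is extremely close to a polynomial. The sum over exponentially many roots of unity then becomes a sum over lattice points in fixed dimension, which Barvinok's algorithm evaluates. Bisection guided by such sums was used for integer optimization in [DHKW06].

The new geometric step is the construction of the polytopes (Lemma 4.4). Where a trinomial is small, each of its two angles is confined to short intervals, and on those intervals the trinomial is nearly affine.

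## 2 Preliminaries

### 2.1 Notations and definitions

- **Norm and lowest coefficient.** $\|g\|$ is the sum of the absolute values of the coefficients of $g$. The map $\mathrm{lc}$ extends multiplicatively to nonzero rational functions.
- **Unit circle.** We write $e(t)=\exp(2\pi\mathrm it)$, and $\{t\}$ for the fractional part of $t$.
- **Logarithmic derivative.** Let $D=x\,\frac{d}{dx}$ and $\mathrm{dlog}(T)=DT/T$. Then $\mathrm{dlog}\prod_j g_j^{\alpha_j}=\sum_j\alpha_j\,\mathrm{dlog}(g_j)$.
- **Operations on short sums.** Sums, products and $D$-derivatives of short sums over the same list are short sums, computable in polynomial time. Orders add under products, and $D$ raises the order by at most one.
- **Size bound.** Let $r\ge1$. An integer $\sigma\ge\max(2,r)$ *bounds* the short sum (2) if:
  - $m$, $M$ and the sum of the degrees of the polynomials $q$ in (B1) are at most $\sigma$;
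  - all $|w_\mu|$, $|v_\mu|$, all exponents $|a|,|b|$ of the $g_j$, and $\prod_j\|g_j\|$ are at most $2^\sigma$.

  For fixed $r$, a value $\sigma=O(s)$ can be read off the input.
- **Numerator.** The numerator of (2) is $P=F\cdot\prod_jg_j^{\,r}\in\mathbb Z[x^{\pm1}]$. It is used only in the analysis. Its exponents have absolute value at most $(1+2\sigma^2)2^\sigma$. Therefore
$$\|P\|\le2^{(r+2)\sigma},\qquad\text{and any two exponents of }P\text{ differ by less than }2^{4\sigma}.\tag{3}$$

### 2.2 Basic tools

**Fact 2.1 (Wronskian criterion).** *$T_1,\dots,T_d\in\mathbb Q(x)$ are linearly independent over $\mathbb Q$ if and only if $W(T_1,\dots,T_d):=\det(D^pT_i)_{0\le p<d,\;1\le i\le d}$ is nonzero.*

**Theorem 2.2 (Lattice point summation; [Bar94], [DHKW06, Section 3]).** *Fix $d$. Let $K\subset\mathbb R^d$ be a polytope given by rational linear inequalities, and let $\psi\in\mathbb Q[y_1,\dots,y_d]$. Then $\sum_{y\in K\cap\mathbb Z^d}\psi(y)$ can be computed exactly in time polynomial in the input length and in $\deg\psi$.*

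We use standard numerical routines [BZ10, BPR06].

- For rational $t$, the number $e(t)$ can be approximated within $2^{-L}$ in time polynomial in $L$ and the length of $t$.
- A trigonometric polynomial in at most two variables, with rational coefficients, can be approximated within $2^{-L}$ on $[0,1]^2$ by an ordinary polynomial over $\mathbb Q(\mathrm i)$. Truncating Taylor series does this in time polynomial in $L$, the degree and the input length.
- Real roots of a dense rational polynomial can be located in polynomial time by Sturm sequences.
- A rational number of denominator at most $H$ can be recovered by continued fractions from an approximation with error below $1/(2H^2)$.

**Lemma 2.3 (One variable suffices).** *In Theorem 1.1 we may assume that $n=1$ and that all but $m_0$ of the $g_j$ are basic.*

*Proof.* Write each factor with at most three terms as a monomial times a basic polynomial. This changes neither the $T_i$ nor $\ell$.

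Let $E=\max|\alpha_{ij}|$. The products $T_i\prod_jg_j^{E}$ are Laurent polynomials. Choose $R=2^{O(s)}$ larger than twice the absolute value of every exponent occurring in these products or in the descriptions of the $g_j$. Substitute $x_\nu\mapsto x^{R^{\,n-\nu}}$.

On the exponent vectors in question, this map is injective and takes the lexicographic order to the usual order. So it preserves the linear relations among the $T_i$, the numbers $\mathrm{lc}(g_j)$, and the forms (B1) and (B2). The new input has polynomial length. ∎

## 3 Whitebox PIT for $\Sigma^{[k]}\Pi\Sigma^{[3]}\Pi$

We derive Theorem 1.1 from Theorem 1.2, which is proved independently in Section 4.

*Proof of Theorem 1.1.* Apply Lemma 2.3, and let $s$ be the new input length. Let $X$ index the factors that are not basic, and put $U=\prod_{j\in X}g_j$. As $|X|\le m_0$, we can expand $U$ and each $U/g_j$, $j\in X$, in polynomial time. All short sums in this section are over the full list of basic factors.

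**Linearizing the products.** The expression
$$U\,\mathrm{dlog}(T_i)=\sum_{j\in X}\alpha_{ij}\,\frac{U}{g_j}\,Dg_j+\sum_{j\notin X}\alpha_{ij}\,\frac{U\,Dg_j}{g_j}$$
is a short sum of order 1. The powers $\alpha_{ij}$ now occur only as coefficients.

Define $H_{i,p}=U^p\,D^pT_i/T_i$. Then $H_{i,0}=1$, and the product rule gives
$$H_{i,p+1}=U\cdot DH_{i,p}+\big(U\,\mathrm{dlog}(T_i)-p\,DU\big)\,H_{i,p}.$$
By induction, $H_{i,p}$ is a short sum of order $p$.

For a tuple $S=(i_1,\dots,i_d)$ of distinct indices in $\{1,\dots,k\}$, put
$$F_S=\det\big(H_{i_l,p}\big)_{0\le p<d,\;1\le l\le d}=U^{d(d-1)/2}\,\frac{W(T_{i_1},\dots,T_{i_d})}{T_{i_1}\cdots T_{i_d}}.\tag{4}$$
This is a short sum of order $r:=k^2$. It is obtained by a number of operations depending only on $k$, so it is computable in time $\mathrm{poly}(s)$. Fix $\sigma=\mathrm{poly}(s)$ bounding every $F_S$.

By Fact 2.1, $F_S\ne0$ exactly when $T_{i_1},\dots,T_{i_d}$ are linearly independent. Theorem 1.2 decides this, which proves part (a).

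**The linear relations.** Using part (a), greedily find a tuple $S$ that indexes a basis of the span of the $T_i$. For $h\notin S$, write
$$T_h=\sum_{i\in S}\gamma_{hi}T_i,\qquad\gamma_{hi}\in\mathbb Q.$$
Fix $h$ and $i$, and let $S'$ be $S$ with $i$ replaced by $h$ in the same position. By multilinearity, the Wronskian of $S'$ is $\gamma_{hi}$ times that of $S$. Hence (4) gives
$$\gamma_{hi}=\frac{F_{S'}}{F_S}\cdot\prod_{j}g_j^{\alpha_{hj}-\alpha_{ij}}.\tag{5}$$

**Claim 3.1.** *The number $\gamma_{hi}$ can be computed exactly in time $\mathrm{poly}(s+\ell)$.*

*Proof.* Test whether $F_{S'}=0$. If so, $\gamma_{hi}=0$. Assume otherwise.

We first bound the size of $\gamma_{hi}$. Let $P,P'$ be the numerators of $F_S,F_{S'}$, so that $F_{S'}/F_S=P'/P$. Applying $\mathrm{lc}$ to (5) gives
$$\gamma_{hi}=\frac{\mathrm{lc}(P')}{\mathrm{lc}(P)}\prod_j\mathrm{lc}(g_j)^{\alpha_{hj}-\alpha_{ij}}.$$
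By (3), the numerator and denominator of $\gamma_{hi}$ are at most $H:=2^{\ell+(r+2)\sigma}$ in absolute value.

Next, apply Theorem 1.2 to the nonzero short sum $U F_SF_{S'}$, of order $2r$. We get a root of unity $z$ at which this product, and every basic $g_j$, has modulus at least $2^{-\mathrm{poly}(s)}$.

The lower bound on the basic $g_j(z)$ shows that $|F_S(z)|,|F_{S'}(z)|\le2^{\mathrm{poly}(s)}$. The same upper bound holds for every $|g_j(z)|$. Since the product $U(z)F_S(z)F_{S'}(z)$ is not small, none of its factors is small. Thus $F_S(z)$, $F_{S'}(z)$ and all the $g_j(z)$ have modulus between $2^{-\mathrm{poly}(s)}$ and $2^{\mathrm{poly}(s)}$. They can therefore be approximated with *relative* error $2^{-L}$ in time $\mathrm{poly}(s,L)$.

Evaluate (5) at $z$ by repeated squaring in floating point, with $L$-bit mantissas. The floating-point exponents have $\mathrm{poly}(s)$ bits. As $\sum_j|\alpha_{hj}-\alpha_{ij}|\le2^{O(s)}$, the relative error of the result is $2^{O(s)-L}$. A suitable $L=O(s+\log H)$ makes the absolute error less than $1/(2H^2)$. Continued fractions then give $\gamma_{hi}$. ∎

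**The final test.** We have
$$f=\sum_{i\in S}\Big(1+\sum_{h\notin S}\gamma_{hi}\Big)T_i.$$
The $T_i$ with $i\in S$ are independent, so $f=0$ if and only if every bracket vanishes. This proves part (b). ∎

### 3.1 Algorithm

**Algorithm 1.** *Input:* an expression (1). *Output:* whether $f=0$.

1. Reduce to one variable (Lemma 2.3), and compute the short sums $H_{i,p}$ for $p<k$.
2. Start with $S$ empty. For $i=1,\dots,k$, append $i$ to $S$ if the short sum (4) of the extended tuple is nonzero (Theorem 1.2).
3. Compute $\gamma_{hi}$ for all $h\notin S$ and $i\in S$ (Claim 3.1).
4. Report $f=0$ exactly when $1+\sum_{h\notin S}\gamma_{hi}=0$ for all $i\in S$.

## 4 Zero testing for short sums

We now prove Theorem 1.2. Let $F$ be a short sum of order $r\ge1$, bounded by $\sigma$. Put
$$Q=2^{4\sigma},\qquad N=Q^2,\qquad\eta=N^{-3\sigma}=2^{-24\sigma^2}.$$
For $0\le u<Q$ and $0\le\nu\le3\sigma$, define the sample point
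$$z_{u,\nu}=e\big((uQ+\nu)/N\big).$$
For fixed $\nu$, these points form a coset of the group of $Q$-th roots of unity.

### 4.1 A coset that avoids the poles

To a trinomial of the form (B2) attach the quadratic
$$q(y)=(c_0+c_1y)(c_0y+c_1)-c_2^2\,y.$$
On $|y|=1$ we have $q(y)=y\,(|c_0+c_1y|^2-c_2^2)$. So for $|y_1|=|y_2|=1$,
$$|c_0+c_1y_1+c_2y_2|\;\ge\;\big|\,|c_0+c_1y_1|-|c_2|\,\big|\;\ge\;\frac{|q(y_1)|}{3|c_0|}.\tag{6}$$
Every $g_j$, of either form, now has a polynomial $q_j\in\mathbb Z[y]$ and an exponent $a_j\ne0$, namely the $a$ in its description. The degrees of the $q_j$ sum to at most $3\sigma$.

Call $\nu$ **good** if $|g_j(z_{u,\nu})|\ge\eta$ for all $j$ and $u$.

**Lemma 4.1.** *Some $\nu\in\{0,\dots,3\sigma\}$ is good.*

*Proof.* Let $\xi$ be a root of $q_j$. Say that $(j,\xi)$ *spoils* $\nu$ if $|z_{u,\nu}^{a_j}-\xi|<2/N$ for some $u$.

Distinct $N$-th roots of unity are at least $4/N$ apart. So if $(j,\xi)$ spoils both $\nu$ and $\nu'$, then
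$$a_j(uQ+\nu)\equiv a_j(u'Q+\nu')\pmod N$$
for some $u,u'$. Hence $Q$ divides $a_j(\nu-\nu')$. This integer has absolute value at most $3\sigma2^\sigma<Q$, so $\nu=\nu'$.

There are at most $3\sigma$ pairs $(j,\xi)$, so some $\nu$ is not spoiled. For this $\nu$,
$$|q_j(z_{u,\nu}^{a_j})|\ge(2/N)^{\deg q_j},$$
because the leading coefficient of $q_j$ is a nonzero integer. In case (B1) this gives $|g_j|\ge N^{-\sigma}$. In case (B2), inequality (6) gives $|g_j|\ge4N^{-2}/(3\cdot2^\sigma)\ge N^{-3}$. Both bounds are at least $\eta$. ∎

For a nonempty interval of integers $I\subseteq[0,Q)$ and a good $\nu$, define
$$\mathcal E_\nu(I)=\frac1{|I|}\sum_{u\in I}|F(z_{u,\nu})|^2 .$$

**Lemma 4.2.** *If $F\ne0$ and $\nu$ is good, then $\mathcal E_\nu([0,Q))\ge2^{-2r\sigma}$.*

*Proof.* By (3), the exponents of the numerator $P$ are distinct modulo $Q$. By Parseval's identity, the mean of $|P|^2$ over the coset is the sum of the squares of its coefficients. This is at least 1. On the unit circle, $|\prod_jg_j^r|\le2^{r\sigma}$, so $|F|\ge2^{-r\sigma}|P|$ at every sample point. ∎

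### 4.2 Approximating a reciprocal on few polygons

Fix a polynomial $g$ from the list. Its *torus form* is
$$\hat g(t_1,t_2)=q(e(t_1))\quad\text{in case (B1)},\qquad\hat g(t_1,t_2)=c_0+c_1e(t_1)+c_2e(t_2)\quad\text{in case (B2)}.$$
Thus $g(e(t))=\hat g(\{at\},\{bt\})$, where we take $b=0$ in case (B1).

Let $\mathbb G=\{0,1/N,\dots,(N-1)/N\}$. A point $\mathbf t\in\mathbb G^2$ is **safe** if $|\hat g(\mathbf t)|\ge\eta$. A **cell** is a subset of $[0,1)^2$ defined by finitely many rational linear inequalities, strict or not.

We first sort the values of a univariate polynomial by magnitude.

**Lemma 4.3.** *Let $q\in\mathbb Z[y]$ have degree at most $\sigma$ and $\|q\|\le2^{2\sigma}$. In time $\mathrm{poly}(\sigma)$ one can partition $\mathbb G$ into blocks $J$ of consecutive points, and compute rational numbers $\lambda_J\ge\eta$, such that*
$$\lambda_J\le|q(e(t))|+\eta\le4\lambda_J\qquad\text{for all real }t\text{ in the convex hull of }J.$$

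*Proof.* Compute $\tilde q\in\mathbb Q(\mathrm i)[t]$ within $\eta/4$ of $q(e(t))$ on $[0,1]$. For real $t$, the function $|\tilde q(t)|^2$ is a polynomial in $\mathbb Q[t]$.

Consider the $O(\sigma^2)$ polynomials $|\tilde q|^2-4^j\eta^2$ with $j\ge0$ and $2^j\eta\le2^{2\sigma+1}$. Cut $\mathbb G$ between two consecutive points whenever the closed segment joining them contains a root of a nonconstant one of these polynomials. Each root causes at most two cuts. Sturm sequences and binary search find all the cuts.

On the hull of a block, one of two cases holds throughout.

- $|\tilde q|\le\eta$. Take $\lambda_J=\eta$.
- $2^j\eta\le|\tilde q|\le2^{j+1}\eta$ for a fixed $j\ge0$. Take $\lambda_J=2^j\eta$.

In both cases the claim follows from $\big||q(e(t))|-|\tilde q(t)|\big|\le\eta/4$. ∎

**Lemma 4.4 (Cells).** *In time $\mathrm{poly}(\sigma)$ one can compute pairwise disjoint cells $C$ that cover all safe points, and rational numbers $\lambda_C\ge\eta/4$, such that*
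$$\lambda_C\le|\hat g(\mathbf t)|\le8\lambda_C\qquad\text{at every safe point }\mathbf t\in C.$$

*Proof.* In case (B1), apply Lemma 4.3 to $q$. Take $C=\mathrm{hull}(J)\times[0,1)$ and $\lambda_C=\lambda_J/2$. The bounds hold because $|\hat g|\le|\hat g|+\eta\le2|\hat g|$ at safe points.

Now let $g$ have the form (B2). Apply Lemma 4.3 to its quadratic $q$, which has $\|q\|\le\|g\|^2\le2^{2\sigma}$.

**The blocks are short.** Let $J$ be a block whose hull has length $h$. The hull contains an interval of length $h/2$ inside $[0,\frac12]$ or inside $[\frac12,1]$. If $[t,t+h/2]\subseteq[0,\frac12]$, then
$$\cos2\pi t-\cos2\pi(t+h/2)=2\sin\big(\pi(2t+h/2)\big)\sin(\pi h/2)\ge2\sin^2(\pi h/2)\ge2h^2.$$
The other half is symmetric. So $\cos2\pi t$ varies by at least $2h^2$ on the hull.

On the hull we also have
$$\big|c_0^2+c_1^2-c_2^2+2c_0c_1\cos2\pi t\big|=|q(e(t))|\le4\lambda_J.$$
Therefore $4|c_0c_1|h^2\le8\lambda_J$.

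If $\mathbf t$ is safe and $t_1\in J$, then (6) gives
$$\lambda_J\le|q(e(t_1))|+\eta\le4|c_0|\,|\hat g(\mathbf t)|.$$
Combining the last two bounds,
$$|c_1|\,h^2\le8\,|\hat g(\mathbf t)|.\tag{7}$$

**The trinomial is nearly affine.** Split the hull of $J$ into 100 disjoint intervals of equal length, leaving it alone if $h=0$. On each interval, replace $c_1e(t_1)$ by its tangent at the midpoint. By (7), the error at a safe point is at most
$$\tfrac12(2\pi)^2\,|c_1|\,(h/200)^2\le\frac{|c_1|h^2}{2000}\le\frac{|\hat g(\mathbf t)|}{250}.$$
Round the tangent to an affine function $A_1(t_1)$ over $\mathbb Q(\mathrm i)$, with extra error at most $\eta/1000$. Then $|A_1(t_1)-c_1e(t_1)|\le|\hat g(\mathbf t)|/200$ at safe points.

Repeat the construction for $t_2$, with $c_1$ and $c_2$ exchanged, to get functions $A_2(t_2)$. The products of the two families of intervals are $\mathrm{poly}(\sigma)$ disjoint rectangles that cover $\mathbb G^2$. On each rectangle, the affine function $A=c_0+A_1+A_2$ satisfies
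$$|A(\mathbf t)-\hat g(\mathbf t)|\le|\hat g(\mathbf t)|/100\qquad\text{at safe points.}$$

**Cutting by magnitude.** Let $\Lambda$ be the maximum of the four real affine functions $\pm\mathrm{Re}\,A$ and $\pm\mathrm{Im}\,A$. Since $|A|/\sqrt2\le\Lambda\le|A|$, at safe points we have
$$0.7\,|\hat g|\le\Lambda\le1.01\,|\hat g|.$$
In particular $\eta/2\le\Lambda<2^{\sigma+1}$ there.

Split each rectangle according to two pieces of data:

- the first of the four functions, in a fixed order, that attains the maximum;
- the integer $j$ with $2^j\le\Lambda<2^{j+1}$, in the range $\eta/2\le2^j\le2^\sigma$.

Each part is defined by linear inequalities, so it is a cell. The parts cover the safe points of the rectangle. At a safe point of such a cell, $2^{j-1}\le|\hat g|\le2^{j+2}$. Take $\lambda_C=2^{j-1}$. ∎

**Lemma 4.5.** *Given $L\ge1$, in time $\mathrm{poly}(\sigma,L)$ one can compute, for each cell $C$, a polynomial $\psi_C\in\mathbb Q(\mathrm i)[t_1,t_2]$ of degree $\mathrm{poly}(\sigma,L)$ such that $|\psi_C-1/\hat g|\le2^{-L}$ at all safe points of $C$.*

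*Proof.* Let $\theta=1-|\hat g|^2/(64\lambda_C^2)$. At safe points of $C$ we have $0\le\theta\le63/64$, and
$$\frac{\overline{\hat g}}{64\lambda_C^2}\sum_{j<K}\theta^j=\frac{1-\theta^K}{\hat g}.$$
The right side is within $(63/64)^K/\eta$ of $1/\hat g$. This is at most $2^{-L-1}$ for a suitable $K=O(L+\sigma^2)$.

The left side is a trigonometric polynomial in two variables, with rational coefficients and degree $O(\sigma K)$. Expand it, and approximate it within $2^{-L-1}$ on $[0,1]^2$ by an ordinary polynomial. ∎

### 4.3 Averaging and bisection

**Lemma 4.6 (Mean square on an arc).** *Fix $r$. Given $\nu$, $I$ and $L\ge1$, one can compute a rational number in time $\mathrm{poly}(\sigma,L)$. If $\nu$ is good, this number is within $2^{-L}$ of $\mathcal E_\nu(I)$.*

*Proof.* On the unit circle,
$$|F(z)|^2=\sum_{\mu,\mu'}w_\mu w_{\mu'}\;z^{v_\mu-v_{\mu'}}\prod_{j\in B_\mu}\frac1{g_j(z)}\prod_{j\in B_{\mu'}}\frac1{\overline{g_j(z)}}.\tag{8}$$
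Fix one of the $M^2$ terms. It involves $d\le4r+1$ exponents $a'_1,\dots,a'_d$: two for each denominator, and $v_\mu-v_{\mu'}$. At $z=z_{u,\nu}$, the term is a function of the fractional parts
$$t_l=\frac{a'_l(uQ+\nu)}{N}-\kappa_l\in\mathbb G\qquad(1\le l\le d).$$
Here $\kappa_l$ is the unique integer for which $0\le t_l<1$.

**Reduction to lattice points.** Choose one cell of Lemma 4.4 for each denominator. There are $\mathrm{poly}(\sigma)$ choices, as $r$ is fixed. Impose on $(u,\kappa_1,\dots,\kappa_d)\in\mathbb Z^{d+1}$ the following linear conditions:

- $u\in I$;
- $0\le t_l<1$ for all $l$;
- the pair of coordinates belonging to each denominator lies in its chosen cell.

The solutions correspond bijectively to the $u\in I$ whose sample point falls in the chosen cells. After clearing denominators, a strict inequality $y<y'$ between integers can be written as $y\le y'-1$. So the solutions are the integer points of a rational polytope of dimension at most $4r+2$.

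Replace each reciprocal by $\psi_C$, or by its conjugate, using Lemma 4.5 with precision $2^{-L'}$. Replace $z^{v_\mu-v_{\mu'}}$ by a polynomial in its own $t_l$, with the same precision. The term becomes a polynomial in $(u,\kappa_1,\dots,\kappa_d)$ of degree and size $\mathrm{poly}(\sigma,L')$. Sum its real part over the polytope by Theorem 2.2.

Add the results over all choices of cells and all terms, and divide by $|I|$. The running time bound holds whether or not $\nu$ is good.

**Error.** Suppose $\nu$ is good. Then all the points that occur are safe, so in each term every $u\in I$ is counted for exactly one choice of cells. Apart from $w_\mu w_{\mu'}$, a term of (8) has at most $2r+1$ factors. Each has modulus at most $1/\eta$ and is approximated within $2^{-L'}$. The total error is therefore at most
$$M^2\,4^\sigma\,(2r+1)\,(2/\eta)^{2r}\,2^{-L'}.$$
This is at most $2^{-L}$ for a suitable $L'=L+O(r\sigma^2)$. ∎

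*Proof of Theorem 1.2.* Put $\varepsilon=2^{-2r\sigma}/(16\sigma)$ and $\tau=2^{-r\sigma-1}$.

**Finding candidates.** For each $\nu\in\{0,\dots,3\sigma\}$, start with $I=[0,Q)$. Run Lemma 4.6 on both halves of $I$ with precision $\varepsilon$, and keep the half with the larger estimate. After $4\sigma$ steps one index $u$ remains. Record the candidate $z_{u,\nu}$.

Suppose that $F\ne0$ and that $\nu$ is good. Such a $\nu$ exists by Lemma 4.1. The value $\mathcal E_\nu(I)$ is the average of its values on the two halves, so each step lowers it by at most $2\varepsilon$. By Lemma 4.2, the candidate $z$ satisfies
$$|F(z)|^2\ge2^{-2r\sigma}-8\sigma\varepsilon=2^{-2r\sigma-1}\ge\tau^2 .$$
Hence some candidate has $|F(z)|\ge\tau$ and $|g_j(z)|\ge\eta$ for all $j$.

**Checking candidates.** For each candidate $z$, approximate every $g_j(z)$ within $\eta/8$. Discard $z$ if some approximation has modulus below $3\eta/4$. A surviving candidate has all $|g_j(z)|\ge\eta/2$, so $F(z)$ can be approximated within $\tau/8$ in polynomial time. Accept $z$ if this approximation has modulus at least $3\tau/4$.

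An accepted point has $|F(z)|\ge\tau/2$. It proves that $F\ne0$ and satisfies the bounds in the theorem. If $F\ne0$, the candidate found above is accepted. So we report $F=0$ exactly when no candidate is accepted.

The algorithm makes $O(\sigma^2)$ calls to Lemma 4.6, and runs in time $\mathrm{poly}(\sigma)$. ∎

## 5 Conclusion

Sums of a constant number of products of lacunary trinomials can be tested for zero in deterministic polynomial time, however many distinct factors they have. The following questions remain open.

1. Does Theorem 1.1 hold for factors with four terms, or with any constant number of terms? The zeros of a four-term polynomial on the three-dimensional torus generally form a curve that is not a union of line segments, and our construction of cells does not extend.
2. Is there an analogue over finite fields, where Parseval's identity gives no positivity?
3. Can the witness points be chosen without reading the input?
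4. Can the exponent of the running time be made independent of $k$?

## References

- **[Bar94]** A. Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. *Math. Oper. Res.* 19, 1994.
- **[BDDJ26]** M. Bläser, P. Dutta, S. Dutta, G. Jindal. Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168, 2026.
- **[BPR06]** S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry.* Springer, 2006.
- **[BPSW21]** N. Balaji, S. Perifel, M. Shirmohammadi, J. Worrell. Cyclotomic identity testing and applications. ISSAC 2021.
- **[BW03]** A. Barvinok, K. Woods. Short rational generating functions for lattice point problems. *J. Amer. Math. Soc.* 16, 2003.
- **[BZ10]** R. Brent, P. Zimmermann. *Modern Computer Arithmetic.* Cambridge University Press, 2010.
- **[CGKPS13]** A. Chattopadhyay, B. Grenet, P. Koiran, N. Portier, Y. Strozecki. Computing the multilinear factors of lacunary polynomials without heights. arXiv:1311.5694, 2013.
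- **[CK00]** Z.-Z. Chen, M.-Y. Kao. Reducing randomness via irrational numbers. *SIAM J. Comput.* 29, 2000.
- **[DDS21]** P. Dutta, P. Dwivedi, N. Saxena. Deterministic identity testing paradigms for bounded top-fanin depth-4 circuits. CCC 2021.
- **[DHKW06]** J. A. De Loera, R. Hemmecke, M. Köppe, R. Weismantel. Integer polynomial optimization in fixed dimension. *Math. Oper. Res.* 31, 2006.
- **[GKPS11]** B. Grenet, P. Koiran, N. Portier, Y. Strozecki. The limited power of powering: polynomial identity testing and a depth-four lower bound for the permanent. FSTTCS 2011.
- **[KI04]** V. Kabanets, R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. *Comput. Complexity* 13, 2004.
- **[Koi11]** P. Koiran. Shallow circuits with high-powered inputs. ICS 2011.
- **[KPT15]** P. Koiran, N. Portier, S. Tavenas. A Wronskian approach to the real $\tau$-conjecture. *J. Symbolic Comput.* 68, 2015.
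- **[KS07]** N. Kayal, N. Saxena. Polynomial identity testing for depth 3 circuits. *Comput. Complexity* 16, 2007.
- **[LST21]** N. Limaye, S. Srinivasan, S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. FOCS 2021.
- **[Pla84]** D. Plaisted. New NP-hard and NP-complete polynomial and integer divisibility problems. *Theoret. Comput. Sci.* 31, 1984.
- **[Sax08]** N. Saxena. Diagonal circuit identity testing and lower bounds. ICALP 2008.
- **[Sch80]** J. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980.
- **[ST26]** A. Shpilka, Y. Tal. Polynomial identity testing and reconstruction for depth-4 powering circuits of high degree. arXiv:2602.20832, 2026.
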